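# Calogero–Sutherland wave functions at complex coupling and uniform bounds for Heckman–Opdam hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the domain of convergence of the Euler and Mellin–Barnes integrals for the wave function of the hyperbolic Calogero–Sutherland system, and prove that both represent the Heckman–Opdam $\mathfrak{gl}_n$ function there. The coupling is complex, and the arguments range over a tube that cannot be enlarged. A recursive form of the Mellin–Barnes formula holds for all parameters at which its gamma factors are finite. We also bound the Heckman–Opdam function of an arbitrary root system uniformly in both variables. For $\mathfrak{gl}_n$ this gives the optimal exponents in the bounds and asymptotics of the wave function.

## 1 Introduction

The hyperbolic Calogero–Sutherland Hamiltonian
$$\mathcal H=-\sum_{j=1}^n\partial_{x_j}^2+\sum_{j\ne k}\frac{\pi^2g(g-1)}{\sinh^2\pi(x_j-x_k)},\qquad n\ge2,$$
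has two dual integral formulas for its wave functions. Set
$$K(u)=(2\cosh\pi u)^{-g},\qquad \mu(u)=(4\sinh^2\pi u)^g,$$
$$\hat K(u)=\Gamma(\tfrac g2+\imath u)\Gamma(\tfrac g2-\imath u),\qquad \hat\mu(u)=\frac1{\Gamma(\imath u)\Gamma(-\imath u)\Gamma(g+\imath u)\Gamma(g-\imath u)}.$$
For a triangular array $(y_{kj})_{1\le j\le k\le n}$ write $\underline y_k=\sum_jy_{kj}$ and $\underline y_0=0$. The Euler type integral of Hallnäs and Ruijsenaars [HR] is
$$\Psi_\lambda(x)=\prod_{k=1}^{n-1}\frac{(2\pi\Gamma(g))^k}{k!}\int e^{2\pi\imath\sum_k\lambda_k(\underline y_k-\underline y_{k-1})}\prod_{k=1}^{n-1}\Big[\prod_{i,j}K(y_{k+1,i}-y_{kj})\prod_{i<j}\mu(y_{ki}-y_{kj})\Big]dy,\tag{1.1}$$
where $y_{ni}=x_i$ and the other entries are integrated. The Mellin–Barnes integral of Kharchev and Khoroshkin [KK] is
$$\hat\Psi_\lambda(x)=\prod_{k=1}^{n-1}\frac{(2\pi\Gamma(g))^{-k}}{k!}\int e^{2\pi\imath\sum_kx_k(\underline\gamma_k-\underline\gamma_{k-1})}\prod_{k=1}^{n-1}\Big[\prod_{i,j}\hat K(\gamma_{k+1,i}-\gamma_{kj})\prod_{i<j}\hat\mu(\gamma_{ki}-\gamma_{kj})\Big]d\gamma,\tag{1.2}$$
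where $\gamma_{ni}=\lambda_i$.

Belousov, Cherepanov, Derkachov and Khoroshkin [BCDK, Theorems 5.3 and 6.1] proved that for $g>1$, real $\lambda,x$ and real contours
$$\Psi_\lambda(x)=\hat\Psi_\lambda(x)=\prod_{i\ne j}\Gamma(g+\imath\lambda_{ij})\,\mathcal F_\lambda(x).\tag{1.3}$$
Here $\lambda_{ij}=\lambda_i-\lambda_j$, and $\mathcal F_\lambda$ is the Heckman–Opdam $\mathfrak{gl}_n$ function normalized by $\mathcal F_\lambda(0)=\prod_{k=1}^n\Gamma(g)/\Gamma(kg)$. Cherepanov and Khoroshkin [CK] state (1.3) for all $g>0$ and connect it with the Borodin–Gorin integral. The Euler integral on horizontal contours was studied in [HR] for couplings in a right half-plane.

The proof of (1.3) rests on estimates for the renormalized wave function
$$\Phi_\lambda(x)=\frac{\hat\Psi_\lambda(x)}{\prod_{i<j}\Gamma(\imath\lambda_{ij})\Gamma(g-\imath\lambda_{ij})}.$$
With $\Delta(\lambda)=\prod_{i<j}(1+|\lambda_{ij}|)$, Theorem 5.2 of [BCDK] gives
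$$|\Phi_\lambda(x)|\le C\Delta(\lambda)^Ne^{-\pi g\sum_{i<j}|x_i-x_j|},\qquad N=4^{n-2}g-\tfrac13(4^{n-2}-1)(g-2).\tag{1.4}$$
Theorem 5.1 there gives the asymptotics in $x$, with the same $N$ and with any rate of convergence smaller than $2\pi$. We bring both the identity and these estimates to their optimal form.

Section 2 recalls the necessary facts about Heckman–Opdam functions. In Section 3 we rotate the contours of (1.1) and (1.2) in opposite directions. Then (1.2) represents $\mathcal F_\lambda$ for every $g\in\mathbb C\setminus(-\infty,0]$, and so does (1.1) whenever its integrand is locally integrable. Both integrals converge in the same tube of complex $(\lambda,x)$, and neither converges absolutely outside its closure. With curved contours the Mellin–Barnes recursion also covers negative $g$ and all generic $\lambda\in\mathbb C^n$. The identities are obtained from (1.3) by analytic continuation. The main ingredient is an exact formula for the decay of the integrands, which sharpens the convergence estimates of [BDKK].

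In Section 4 we show that the best exponent in (1.4) is $N=\operatorname{Re}g$ for every $n$, and that the rate $2\pi$ is attained. Moreover,
$$\prod_{i<j}|2\sinh\pi(x_i-x_j)|^{\operatorname{Re}g}\,|\Phi_\lambda(x)|\le C$$
for all real $x$ and $\lambda$. These statements follow from Theorem 4.1, which holds for every root system, all couplings with positive real part and all complex $\lambda$.

The closest predecessor of Theorem 4.1 is the bound of Brumley, Marshall, Matz and Peterson for spherical functions on semisimple groups [BMMP, Theorem 2.4]. It holds for small $\operatorname{Im}\lambda$ and loses a power of $1+|\lambda|$. For complex groups, that is for $g=1$, a bound without loss is known for real $\lambda$ [BMMP, Theorem 2.5], [LZ]. Theorem 4.1 contains these bounds for spherical functions, and for general groups it replaces the loss by decay in $\lambda$.

Our induction over parabolic subsystems, followed by complex analysis in $\lambda$, parallels the scheme of [BMMP]. We run it on the first order system of Matsuo and Cherednik [Ma, Ch]. Asymptotic integration of the rational analogue of that system was used to estimate the Dunkl kernel in [RdJ, La, CLWW].

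## 2 Heckman–Opdam hypergeometric function

Let $R$ be a root system, possibly nonreduced, in a Euclidean space $\mathfrak a$ which it need not span. We write $\alpha(x)=\langle\alpha,x\rangle$ and $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$, and extend the scalar product bilinearly. Let $W$ be the Weyl group, $R_+$ the positive roots, $R^0_+$ the indivisible positive roots, $\alpha_1,\dots,\alpha_r$ the simple roots and $\mathfrak a_+$ the open chamber.

Fix $W$-invariant couplings $g_\alpha$ with $\operatorname{Re}g_\alpha>0$, and put $g_\beta=0$ for $\beta\notin R$. Set
$$\rho=\tfrac12\sum_{\alpha\in R_+}g_\alpha\alpha,\qquad w(x)=\prod_{\alpha\in R_+}\big(2\sinh\tfrac{\alpha(x)}2\big)^{g_\alpha},\qquad m(x)=\min_i\alpha_i(x).$$
We use four known facts; see [HS, Part I, Chapters 3 and 4], [O1] and [O2].

**(F1)** The Cherednik operators
$$D_\xi=\partial_\xi+\sum_{\alpha\in R_+}\frac{g_\alpha\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(\xi)$$
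have a unique real analytic joint eigenfunction $G_\lambda$ with $D_\xi G_\lambda=\imath\langle\lambda,\xi\rangle G_\lambda$ and $G_\lambda(0)=1$. It is entire in $\lambda$. The hypergeometric function is $F_\lambda(x)=|W|^{-1}\sum_{v\in W}G_\lambda(vx)$.

**(F2)** For a simple root $\alpha$ we have $s_\alpha D_\xi-D_{s_\alpha\xi}s_\alpha=-(g_\alpha+2g_{2\alpha})\alpha(\xi)$.

**(F3)** Put
$$\tilde c(\nu)=\prod_{\alpha\in R_+}\frac{\Gamma(\langle\nu,\alpha^\vee\rangle+\frac12g_{\alpha/2})}{\Gamma(\langle\nu,\alpha^\vee\rangle+\frac12g_{\alpha/2}+g_\alpha)},\qquad c(\lambda)=\frac{\tilde c(\imath\lambda)}{\tilde c(\rho)}.$$
For fixed regular $\lambda\in\mathfrak a$, the Harish-Chandra series gives
$$w(x)F_\lambda(x)=\sum_{v\in W}c(v\lambda)e^{\imath\langle v\lambda,x\rangle}+O_\lambda(e^{-m(x)}),\qquad m(x)\ge1.\tag{2.1}$$

**(F4)** The function $\tilde c(\rho)F_\lambda(x)$ is entire in $(g,\lambda)$ and jointly holomorphic for $x$ in a fixed complex neighbourhood of $\mathfrak a$. For reduced $R$, the lowering shift operator maps this function with couplings $g+1$ to the one with couplings $g$. This is a differential operator independent of $\lambda$, whose coefficients are polynomial in $g$ and smooth off the walls.

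For $R=\{e_i-e_j\}\subset\mathbb R^n$ and $g_\alpha=g$ we have
$$\mathcal F_\lambda(x)=\tilde c(\rho)F_\lambda(2\pi x),\qquad \Phi_\lambda(x)=F_\lambda(2\pi x)/c(\lambda).\tag{2.2}$$
The second formula restates (1.3), so it is extended to all $\operatorname{Re}g>0$ by Theorem 3.1.

Define $u_\lambda(x)=(G_\lambda(v^{-1}x))_{v\in W}\in\mathbb C^W$, with the standard Hermitian norm. Introduce the matrices
$$(L_\alpha u)_v=u_{s_\alpha v},\qquad (\varepsilon_\alpha u)_v=\operatorname{sign}(v^{-1}\alpha)u_v,\qquad (\Lambda_\xi u)_v=\langle v\lambda,\xi\rangle u_v.$$
Then $u_\lambda(s_\alpha x)=L_\alpha u_\lambda(x)$. Since $(1-e^{-a})^{-1}=\frac12+\frac12\coth\frac a2$, the equations of (F1) read
$$\partial_\xi u=\imath\Lambda_\xi u+\sum_{\alpha\in R_+}\frac{g_\alpha\alpha(\xi)}2\Big(\coth\frac{\alpha(x)}2\,(L_\alpha-1)+\varepsilon_\alpha L_\alpha\Big)u.\tag{2.3}$$
Put $\sigma(\lambda,x)=\max_v\operatorname{Re}\,\imath\langle v\lambda,x\rangle$.

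**Lemma 2.1.** *For $x\in\mathfrak a$ and complex $\lambda$ we have $|u_\lambda(x)|\le|W|^{1/2}e^{\sigma(\lambda,x)+C|x|}$, with $C$ locally uniform in $g$.*

*Further, let $U$ be a convex open set containing a point $x_0$ orthogonal to $R$. A continuous function on $U$ that solves (2.3) off the walls is determined by its value at $x_0$.*

*Proof.* Restrict (2.3) to the ray $x_0+t\xi$, $t>0$, with $\xi$ regular. We have $\alpha(\xi)\coth(t\alpha(\xi)/2)>0$ and $\operatorname{Re}g_\alpha>0$, and $L_\alpha-1$ is a nonpositive Hermitian matrix. Hence
$$\tfrac d{dt}|u|^2\le2\big(\sigma(\lambda,\xi)+C|\xi|\big)|u|^2.$$
Both claims follow by integration and continuity. ∎

**Lemma 2.2.** *For $\lambda\in\mathfrak a$ and $v\in W$ there is a matrix $Y_v(\lambda)$, independent of $x$, such that $u_{v\lambda}=Y_v(\lambda)u_\lambda$. The matrices $Y_v(\lambda)^{\pm1}$ are bounded uniformly in $\lambda$.*

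*Proof.* It suffices to take a simple reflection $v=s_\alpha$. Put $a=\imath\langle\lambda,\alpha^\vee\rangle$ and $b=g_\alpha+2g_{2\alpha}$. By (F1) and (F2),
$$G_{s_\alpha\lambda}(x)=\frac{aG_\lambda(s_\alpha x)+bG_\lambda(x)}{a+b}.$$
So $Y_{s_\alpha}$ is a normal matrix with eigenvalues $1$ and $(b-a)/(b+a)$. The latter is bounded and bounded away from zero, because $a$ is imaginary and $\operatorname{Re}b>0$. ∎

## 3 Duality

### 3.1 Statements

Let $g,\omega\in\mathbb C$ satisfy
$$\operatorname{Re}\omega>0,\qquad\operatorname{Re}(g/\omega)>0.\tag{3.1}$$
Such an $\omega$ exists exactly when $g\notin(-\infty,0]$. For $\operatorname{Re}g>0$ one can take $\omega=1$.

We take each variable of (1.2) on a line $z+\omega\mathbb R$, and each variable of (1.1) on a line $z'+\omega^{-1}\mathbb R$. The lines are called *admissible* if, for all $i$,
$$\Big|\operatorname{Im}\frac{\lambda_i-z}\omega\Big|<\tfrac12\operatorname{Re}\frac g\omega,\qquad\text{respectively}\qquad|\operatorname{Im}\omega(x_i-z')|<\tfrac12\operatorname{Re}\omega.$$
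This says that the line separates the ascending series of singularities of the kernel from the descending ones.

The branch of $K$ is continued from $K(0)=2^{-g}$ in the strip $|\operatorname{Im}\omega u|<\frac12\operatorname{Re}\omega$. For real $t$ we set
$$\mu(t/\omega)=e^{2\pi g|t|/\omega}\big(1-e^{-2\pi|t|/\omega}\big)^{2g},$$
with the principal power. Define the tube
$$\mathcal T=\Big\{(\lambda,x)\in\mathbb C^{2n}:\ \Big|\operatorname{Im}\frac{\lambda_i-\lambda_j}\omega\Big|<\operatorname{Re}\frac g\omega,\quad|\operatorname{Im}\omega(x_i-x_j)|<\operatorname{Re}\omega\ \text{ for all }i,j\Big\}.$$
At each point of $\mathcal T$ admissible lines of both kinds exist.

**Theorem 3.1.** *Assume (3.1).*

*(a) The function $\mathcal F_\lambda(x)$ continues holomorphically from $x=0$ to $\mathcal T$. On $\mathcal T$ the integral (1.2) over any admissible line converges absolutely, and*
$$\hat\Psi_\lambda(x)=\prod_{i\ne j}\Gamma(g+\imath\lambda_{ij})\,\mathcal F_\lambda(x).$$

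*(b) Suppose that $n=2$ or $\operatorname{Re}g>-1/(n-1)$. On $\mathcal T$ the integral (1.1) over any admissible line converges absolutely, and $\Psi_\lambda(x)=\hat\Psi_\lambda(x)$.*

*(c) Outside the closure of $\mathcal T$, neither integral converges absolutely over an admissible line. If $n\ge3$ and $\operatorname{Re}g\le-1/(n-1)$, then (1.1) never does.*

For negative $g$ no straight line separates the poles of $\hat K$. The next statement includes this case.

**Theorem 3.2.** *Let $g\in\mathbb C$ and $\lambda\in\mathbb C^n$ satisfy $g+\imath\lambda_{ij}\notin\mathbb Z_{\le0}$ for all $i,j$, including $i=j$. Let $x\in\mathbb R^n$ have distinct coordinates. Then*
$$\prod_{i\ne j}\Gamma(g+\imath\lambda_{ij})\,\mathcal F_\lambda(x)=\frac{(2\pi\Gamma(g))^{1-n}}{(n-1)!}\int_{\mathcal L^{n-1}}e^{2\pi\imath x_n(\sum\lambda_i-\sum\gamma_j)}\frac{\prod_{i,j}\hat K(\lambda_i-\gamma_j)}{\prod_{i\ne j}\Gamma(\imath\gamma_i-\imath\gamma_j)}\,\mathcal F_\gamma(x_1,\dots,x_{n-1})\,d\gamma.$$
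*The contour $\mathcal L$ is real outside a compact set. It passes below the points $\lambda_i+\imath(\frac g2+l)$ and above the points $\lambda_i-\imath(\frac g2+l)$, $l\in\mathbb Z_{\ge0}$.*

### 3.2 Proofs

**1. The decay exponent.** For $p\in\mathbb R^n$ and a real triangular array $t$ with top row $t_{ni}=0$, set
$$S(t;p)=-\sum_{k=1}^{n-1}\sum_{i,j}|t_{k+1,i}-t_{kj}|+2\sum_{k=1}^{n-1}\sum_{i<j}|t_{ki}-t_{kj}|-2\sum_{k=1}^np_k(\underline t_k-\underline t_{k-1}).$$

**Lemma 3.3.** *Let $\delta=\max_{i,j}|p_i-p_j|$. If $\delta<1$, then*
$$S(t;p)\le-\frac{2(1-\delta)}{n-1}\sum_{k,j}|t_{kj}|.$$
*If $\delta>1$, then $S(t;p)>0$ for some $t$.*

*Proof.* Put $N_k(s)=\#\{j:t_{kj}>s\}$ for $s>0$, and $N_k(s)=-\#\{j:t_{kj}<s\}$ for $s<0$. Then $N_0=N_n=0$ and $\underline t_k=\int N_k\,ds$.

Write each distance $|a-b|$ as the measure of the set of $s$ between $a$ and $b$. At $s>0$, the first two sums in $S$ contribute
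$$\sum_{k=1}^{n-1}\big[-N_{k+1}(k-N_k)-N_k(k+1-N_{k+1})+2N_k(k-N_k)\big]=-\sum_{k=1}^n(N_k-N_{k-1})^2.$$
At $s<0$ the same computation applies to $-N_k$. With $d_k=N_k-N_{k-1}$ we obtain
$$S(t;p)=-\int_{\mathbb R}\sum_{k=1}^n\big(d_k^2+2p_kd_k\big)\,ds.\tag{3.2}$$

Since $\sum d_k=0$, we may shift $p$ so that $|p_k|\le\delta/2$. The $d_k$ are integers, so $d_k^2+2p_kd_k\ge(1-\delta)|d_k|$. The first claim now follows from
$$\sum_k|d_k|\ge2\max_k|N_k|\ge\frac2{n-1}\sum_k|N_k|,\qquad\int\sum_k|N_k|\,ds=\sum_{k,j}|t_{kj}|.$$

If $p_a-p_b>1$, take $d=e_b-e_a$ and $t_{k1}=d_1+\dots+d_k$, with all other entries zero. Then (3.2) gives $S=2(p_a-p_b)-2>0$. ∎

**2. Convergence, and the proof of Theorem 3.1(c).** Put $a=\operatorname{Re}\omega$ and $b=\operatorname{Re}(g/\omega)$. For real $t$, the Stirling and reflection formulas give
$$|\hat K(\omega t+u)|\asymp(1+|t|)^{\operatorname{Re}g-1}e^{-\pi a|t|},\qquad|\hat\mu(\omega t)|\asymp\min(1,|t|)^2(1+|t|)^{2-2\operatorname{Re}g}e^{2\pi a|t|}.$$
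Directly from the definitions,
$$|K(t/\omega+u')|\asymp e^{-\pi b|t|},\qquad|\mu(t/\omega)|\asymp\min(1,|t|)^{2\operatorname{Re}g}e^{2\pi b|t|}.$$
These estimates are locally uniform in $g,\omega,u,u'$, subject to $|\operatorname{Im}(u/\omega)|<b/2$ and $|\operatorname{Im}\omega u'|<a/2$.

Substitute $\gamma_{kj}=z+\omega t_{kj}$ and $y_{kj}=z'+t_{kj}/\omega$ for $k<n$. Up to the power factors above, the moduli of the integrands of (1.2) and (1.1) are, respectively,
$$e^{\pi aS(t;\,\operatorname{Im}(\omega x)/a)}\qquad\text{and}\qquad e^{\pi bS(t;\,\operatorname{Im}(\lambda/\omega)/b)}.$$
By Lemma 3.3 both decay exponentially when $(\lambda,x)\in\mathcal T$.

The only singular factors are the products $\prod_{i<j\le k}\min(1,|t_{ki}-t_{kj}|)^{2\operatorname{Re}g}$ in (1.1), for $2\le k\le n-1$. By the convergence condition for Selberg's integral, such a product is locally integrable exactly when $\operatorname{Re}g>-1/k$. In that case its integrals over unit cubes are uniformly bounded. This proves the convergence claims in (a) and (b), with locally uniform integrable majorants. It also proves the last claim of (c).

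Now let $(\lambda,x)$ lie outside the closure of $\mathcal T$. For each of the two integrals, either there is no admissible line or $\delta>1$ in Lemma 3.3. In the second case $S$ grows linearly on an open cone, which we may choose away from the hyperplanes $t_{ki}=t_{kj}$, $k<n$. The integrand then grows exponentially on that cone. This proves (c).

**3. Proof of Theorem 3.1(a), (b).** By step 2, the integral (1.2) is holomorphic in $(\omega,z,g,\lambda,x)$ on the open set where (3.1) holds, the line is admissible and $(\lambda,x)\in\mathcal T$.

Multiplying $\omega$ by a positive number does not change the contour, and neither does adding a real multiple of $\omega$ to $z$. By holomorphy, the derivatives of the integral in $\omega$ and $z$ vanish.

The parameter set is connected, and it remains connected if we impose $|x|<\epsilon$. Indeed, for fixed $(\omega,g)$ its section is convex and contains $(z,\lambda,x)=0$. From there we move $g$ linearly to $2$, and then $\omega$ to $1$.

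On this set $\operatorname{Re}\big((g+\imath\lambda_{ij})/\omega\big)>0$, so $\Gamma(g+\imath\lambda_{ij})$ has no poles. By (F4), the right side of (1.3) is holomorphic there for $|x|<\epsilon$, with $\epsilon$ small. By (1.3) it agrees with the integral for real $(g,\lambda,x)$ near $(2,0,0)$. Hence the two agree whenever $|x|<\epsilon$, and the integral continues $\mathcal F_\lambda$ to the convex tube. This proves (a).

The same argument applies to (1.1), since the extra condition on $g$ is convex. The two integrals are holomorphic in $x$ on the tube and agree near $x=0$. This proves (b). ∎

**4. Proof of Theorem 3.2.** Fix a real regular point $x'$, and let $\gamma$ range over a horizontal strip. We claim that $\mathcal F_\gamma(x')$ grows at most polynomially in $\gamma$, locally uniformly in $g\in\mathbb C$.

For $\operatorname{Re}g>0$, Lemma 2.1 and the system (2.3) bound this function and all its derivatives in $x'$ polynomially. For other $g$, apply the shift operator of (F4) finitely many times. This proves the claim.

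The integrand is therefore bounded by a polynomial times
$$\exp\Big(-\pi n\sum_j|\operatorname{Re}\gamma_j|+\pi\sum_{i<j}|\operatorname{Re}(\gamma_i-\gamma_j)|\Big)\le\exp\Big(-2\pi\sum_j|\operatorname{Re}\gamma_j|\Big).$$
Its only poles come from $\hat K$, and by hypothesis the two families of poles are disjoint. So the integral does not depend on $\mathcal L$ and is holomorphic in $(g,\lambda)$.

The hypothesis removes a locally finite union of complex hyperplanes, so the parameter set is connected. For $g>1$ and real $\lambda$, the formula is (1.2) with (1.3) inserted for $n$ and for $n-1$. The identity theorem completes the proof. ∎

## 4 Asymptotics and bounds

### 4.1 Statements

We return to a general root system with $\operatorname{Re}g_\alpha>0$. From now on, constants depend only on $R$ and $g$ unless stated otherwise. For $\alpha\in R^0_+$ put
$$\kappa_\alpha=\operatorname{Re}(g_\alpha+g_{2\alpha}),\qquad h_\alpha(t)=\begin{cases}t^{\kappa_\alpha},&0<t\le1,\\ t,&t\ge1.\end{cases}$$
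These functions are increasing. For some fixed $N$ they satisfy $h_\alpha(qt)\le q^Nh_\alpha(t)$ for all $q\ge1$.

For $x\in\mathfrak a_+$ and regular $\lambda\in\mathfrak a$, the definition of $w$ and the Stirling formula give
$$|w(x)|\asymp e^{\operatorname{Re}\rho(x)}\prod_{\alpha\in R^0_+}\min(1,\alpha(x))^{\kappa_\alpha},\qquad|c(\lambda)|\asymp\prod_{\alpha\in R^0_+}h_\alpha\big(|\langle\lambda,\alpha\rangle|^{-1}\big).\tag{4.1}$$
In particular $|c(v\lambda)|\asymp|c(\lambda)|$. Define
$$\Theta(x,\lambda)=\max_{v\in W}\prod_{\alpha\in R^0_+}h_\alpha\Big(\min\big(\alpha(x),|\langle v\lambda,\alpha\rangle|^{-1}\big)\Big).$$

**Theorem 4.1.** *For all $x\in\mathfrak a_+$, $\lambda\in\mathfrak a_{\mathbb C}$ and $v\in W$,*
$$|w(x)G_\lambda(vx)|\le C\,\Theta(x,\lambda)\,e^{\sigma(\lambda,x)}.$$
*Hence the same bound holds for $|w(x)F_\lambda(x)|$.*

**Theorem 4.2.** *For all $x\in\mathfrak a_+$ and regular $\lambda\in\mathfrak a$,*
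$$\Big|w(x)F_\lambda(x)-\sum_{v\in W}c(v\lambda)e^{\imath\langle v\lambda,x\rangle}\Big|\le C|c(\lambda)|e^{-m(x)}.$$
*Moreover, $\sup_{x\in\mathfrak a_+}|w(x)F_\lambda(x)|\asymp|c(\lambda)|$ uniformly in $\lambda$.*

For $\mathfrak{gl}_n$ and $x_1>\dots>x_n$, put $\ell(x)=\sum_{i<j}(x_i-x_j)$ and
$$\Phi^{as}_\lambda(x)=e^{-\pi g\ell(x)}\sum_{v\in S_n}\frac{c(v\lambda)}{c(\lambda)}e^{2\pi\imath\langle v\lambda,x\rangle}.$$

**Corollary 4.3.** *Let $\kappa=\operatorname{Re}g>0$, let $x_1>\dots>x_n$, and let $\lambda\in\mathbb R^n$ have distinct coordinates. Then*
$$|w(2\pi x)\Phi_\lambda(x)|\le C,\qquad|\Phi_\lambda(x)|\le C\Delta(\lambda)^\kappa e^{-\pi\kappa\ell(x)},$$
$$|\Phi_\lambda(x)-\Phi_\lambda^{as}(x)|\le C\Delta(\lambda)^\kappa e^{-\pi\kappa\ell(x)-2\pi m(x)}.$$
*In the last bound the factor $\Delta(\lambda)^\kappa$ can be omitted when $m(x)\ge1$. The exponent $\kappa$ of $\Delta$ cannot be lowered, and the rate $2\pi$ cannot be raised.*

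**Remark.** The bound of Theorem 4.1 for $F_\lambda$ is attained, up to a constant, in three regimes:

- as $x\to0$, for every $\lambda$;
- at $\lambda=0$ for every $x$, when $g_\alpha>0$, by Schapira's estimate [S];
- at suitable points deep in the chamber for every regular real $\lambda$, by Theorem 4.2.

We do not prove a matching lower bound in all intermediate regimes. A pointwise one is impossible, since $F_\lambda$ has zeros.

### 4.2 Reduction to a subsystem

In this subsection $\lambda$ is real and $R$ spans $\mathfrak a$. The second assumption costs nothing, because the orthogonal complement of $R$ contributes a unimodular exponential factor.

Fix $I\subsetneq\{1,\dots,r\}$. Let $R_I$ and $W_I$ be the corresponding root subsystem and its Weyl group. We denote the objects attached to $R_I\subset\mathfrak a$ by $w_I$, $c_I$, $\Theta_I$, $F^I_\lambda$ and $u^I_\lambda$. We regard $\mathbb C^{W_I}$ as a coordinate subspace of $\mathbb C^W$.

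Put $P=R_+\setminus R_I$. Define $\eta$ by $\alpha_i(\eta)=0$ for $i\in I$ and $\alpha_i(\eta)=1$ otherwise, so that $\alpha(\eta)\ge1$ on $P$. Set $m_I(x)=\min_{\alpha\in P}\alpha(x)$ and $U=\{x:m_I(x)>0\}$. The set $U$ is convex and $W_I$-invariant. On $U$ define
$$\varphi(x)=\varphi_\lambda(x)=\prod_{\alpha\in P}\big(2\sinh\tfrac{\alpha(x)}2\big)^{g_\alpha}\,u_\lambda(x).$$
By (2.3),
$$\partial_\xi\varphi=\big(\imath\Lambda_\xi+E_\xi+B_\xi(x)+C_\xi(x)\big)\varphi.\tag{4.2}$$
Here $C_\xi(x)$ is the part of the sum in (2.3) with $\alpha\in R_I$, and
$$(E_\xi\varphi)_v=\sum_{\alpha\in P,\ v^{-1}\alpha>0}g_\alpha\alpha(\xi)\varphi_{s_\alpha v},\qquad B_\xi(x)=\sum_{\alpha\in P}\frac{g_\alpha\alpha(\xi)}{e^{\alpha(x)}-1}L_\alpha.$$
Note that $C_\eta=0$ and $C_\xi(x+t\eta)=C_\xi(x)$. Write $A=\imath\Lambda_\eta+E_\eta$.

Fix $\theta\in\mathfrak a_+$ and order $W$ by the height $\langle v\theta,\eta\rangle$. The height is constant on each coset $W_Iv$ and maximal on $W_I$. If $\alpha\in P$ and $v^{-1}\alpha>0$, then $s_\alpha v$ is strictly lower than $v$. Thus $E_\xi$ is strictly block triangular and annihilates $\mathbb C^{W_I}$.

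The expansion of $e^{tA}$ in powers of $E_\eta$ therefore terminates. Since $e^{\imath t\Lambda_\eta}$ is unitary, we obtain
$$\|e^{tA}\|\le C(1+|t|)^{|W|}\tag{4.3}$$
uniformly in $\lambda$.

**Lemma 4.4.** *The limit $\varphi^\infty(x)=\lim_{t\to+\infty}e^{-tA}\varphi(x+t\eta)$ exists. Locally uniformly on $U$,*
$$\varphi(x+t\eta)=e^{tA}\varphi^\infty(x)+o(1),\qquad t\to+\infty.$$
*If $m_I(x)\ge1$, then*
$$|\varphi(x)|\le C|\varphi^\infty(x)|,\qquad|\varphi(x)-\varphi^\infty(x)|\le Ce^{-m_I(x)}|\varphi(x)|.$$

*Proof.* Replacing $x$ by $x+\eta$ if necessary, assume $m_I(x)\ge1$. The function $\chi(t)=e^{-tA}\varphi(x+t\eta)$ satisfies
$$\chi'=e^{-tA}B_\eta(x+t\eta)e^{tA}\chi.$$
By (4.3), the coefficient has norm at most $Ce^{-m_I(x)-t/2}$. Gronwall's inequality, applied in both directions, gives $|\chi(t)|\asymp|\chi(0)|$. Hence $|\chi(\infty)-\chi(t)|\le Ce^{-m_I(x)-t/2}|\chi(0)|$. Together with (4.3), this gives all the claims. ∎

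We shall use the elementary fact that a finite sum $\sum q_j(t)e^{\imath a_jt}$, with polynomials $q_j$ and real $a_j$, vanishes identically if it tends to zero as $t\to+\infty$.

Call $\lambda$ *nonresonant* if it is regular and the numbers $\langle v\lambda,\eta\rangle$, $v\in W_I\backslash W$, are distinct. This excludes finitely many hyperplanes, since $W_I$ is the stabilizer of $\eta$.

**Lemma 4.5.** *For nonresonant $\lambda$, $x\in U$ and $t\in\mathbb R$,*
$$\varphi_\lambda^\infty(x+t\eta)=\frac{|W|}{|W_I|}\sum_{v\in W_I\backslash W}e^{\imath t\langle v\lambda,\eta\rangle}\,\frac{c(v\lambda)}{c_I(v\lambda)}\,Y_v(\lambda)^{-1}u^I_{v\lambda}(x),$$
*where $v$ runs over any set of coset representatives.*

*Proof.* The matrix $A$ is block triangular, and its diagonal blocks are the distinct scalars $\imath\langle v\lambda,\eta\rangle$. It is therefore diagonalizable, and its eigenspace for $\imath\langle\lambda,\eta\rangle$ is $\mathbb C^{W_I}$.

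Let $p_v(x;\lambda)$ be the component of $\varphi^\infty_\lambda(x)$ with eigenvalue $\imath\langle v\lambda,\eta\rangle$. By Lemma 4.4,
$$p_v(x;\lambda)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-\imath t\langle v\lambda,\eta\rangle}\varphi_\lambda(x+t\eta)\,dt\tag{4.4}$$
locally uniformly on $U$. Lemma 2.2 then gives $Y_v(\lambda)p_v(x;\lambda)=p_e(x;v\lambda)$. It remains to compute $p(x)=p_e(x;\lambda)$.

Apply the mean (4.4) to the system (4.2), off the walls of $R_I$. The term with $B_\xi$ disappears, because $\varphi(x+t\eta)$ is bounded and $B_\xi(x+t\eta)\to0$. Also $E_\xi p=0$, because $p$ takes values in $\mathbb C^{W_I}$. So $p$ is continuous on $U$ and solves the system (2.3) for $R_I$ off the walls.

The function $p$ inherits $W_I$-equivariance from $\varphi$, so all coordinates of $p(\eta)\in\mathbb C^{W_I}$ are equal. The same is true of the nonzero vector $u^I_\lambda(\eta)$. By Lemma 2.1 applied to $R_I$, we get $p=a\,u_\lambda^I$ with a constant $a$.

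To find $a$, sum the coordinates in (4.4) and multiply by $w_I(x)$. Then use (2.1) for both $R$ and $R_I$. For $m(x)\ge1$ this gives
$$\sum_{v\in W_I}\big(|W|\,c(v\lambda)-a\,|W_I|\,c_I(v\lambda)\big)e^{\imath\langle v\lambda,x\rangle}=O_\lambda(e^{-m(x)}).$$
Restricting to rays in the chamber shows that the left side vanishes identically. Its frequencies are distinct, so $a=|W|c(\lambda)/(|W_I|c_I(\lambda))$. ∎

The next lemma controls points close to the origin, where $B_\eta$ is large.

**Lemma 4.6.** *There is a constant $M\ge1$ with the following property. Let $x\in U$ and $T=m_I(x)\le1$, and suppose that $|\langle\lambda,\alpha\rangle|>M/T$ for all $\alpha\in R$. Then $|\varphi(x)|\le C|\varphi(x+\eta)|$.*

*Proof.* Write $B(t)=B_\eta(x+t\eta)=\sum_{\alpha\in P}b_\alpha(t)L_\alpha$. For $t\ge0$ we have
$$|b_\alpha|\le\frac C{T+t},\qquad|b_\alpha'|\le\frac C{(T+t)^2}.$$
Let $J_\alpha$ be the diagonal matrix with entries $\imath/\big(\langle v\lambda,\alpha^\vee\rangle\alpha(\eta)\big)$, and put $Q(t)=\sum_{\alpha\in P}b_\alpha(t)J_\alpha L_\alpha$. Since
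$$\langle v\lambda,\eta\rangle-\langle s_\alpha v\lambda,\eta\rangle=\langle v\lambda,\alpha^\vee\rangle\alpha(\eta),$$
we have $[\imath\Lambda_\eta,Q]=-B$. Moreover,
$$\|Q\|\le\frac{CT}{M(T+t)},\qquad\|Q'\|\le\frac{CT}{M(T+t)^2}.$$
Choose $M$ so large that $\|Q\|\le\frac12$. The substitution $\varphi(x+t\eta)=(1+Q)\chi(t)$ turns (4.2) into
$$\chi'=\imath\Lambda_\eta\chi+(1+Q)^{-1}\big(E_\eta(1+Q)+BQ-Q'\big)\chi.$$
The first matrix is skew-Hermitian. The second has norm at most $C+CT/(T+t)^2$, and the integral of this over $[0,1]$ is bounded independently of $T$. Hence $|\chi(0)|\le C|\chi(1)|$. ∎

### 4.3 Proofs

**1. Theorem 4.1 for real $\lambda$.** We must show that
$$|w(x)|\,|u_\lambda(x)|\le C\Theta(x,\lambda).\tag{4.5}$$
We use induction on the rank, the case of rank zero being trivial. Assume that $R$ spans $\mathfrak a$.

Given $x\in\mathfrak a_+$, put $T=\max_i\alpha_i(x)$, and let $I$ omit one index at which the maximum is attained. Then
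$$m_I(x)=T,\qquad|x|\le CT,\qquad\alpha(x)\ge T\ \text{ for }\alpha\in P.$$

Suppose first that
$$|\langle\lambda,\alpha\rangle|>M/T\quad\text{for all }\alpha\in R.\tag{4.6}$$
By continuity in $\lambda$ we may also assume that $\lambda$ is nonresonant.

If $T\ge1$, Lemma 4.4 gives $|\varphi(x)|\le C|\varphi^\infty(x)|$. If $T<1$, Lemmas 4.6 and 4.4 give $|\varphi(x)|\le C|\varphi^\infty(x+\eta)|$. In both cases Lemmas 4.5 and 2.2 yield
$$|w(x)|\,|u_\lambda(x)|=|w_I(x)|\,|\varphi(x)|\le C\sum_{v\in W_I\backslash W}\Big|\frac{c(v\lambda)}{c_I(v\lambda)}\Big|\,|w_I(x)|\,|u^I_{v\lambda}(x)|.$$
By (4.1) and the induction hypothesis, the term with index $v$ is at most
$$C\,\Theta_I(x,v\lambda)\prod_{\alpha\in P\cap R^0_+}h_\alpha\big(|\langle v\lambda,\alpha\rangle|^{-1}\big).$$
The product does not change when $v$ is replaced by another element of $W_Iv$. Also $|\langle v\lambda,\alpha\rangle|^{-1}<T\le\alpha(x)$ for $\alpha\in P$. So this expression is at most $C\Theta(x,\lambda)$, which proves (4.5) under the assumption (4.6).

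Now let $\lambda\in\mathfrak a$ be arbitrary. With $\theta\in\mathfrak a_+$ fixed as above, let $f(s)$ be any coordinate of $w(x)u_{\lambda+s\theta/T}(x)$. The function $f$ is entire. By Lemma 2.1 and the bound $|x|\le CT$,
$$|f(s)|\le C_xe^{C|\operatorname{Im}s|},$$
where only $C_x$ depends on $x$.

The real $s$ for which $\lambda+s\theta/T$ violates (4.6) form a set of measure at most $\sum_{\alpha\in R}2M/|\alpha(\theta)|$. For all other real $s$, the case already proved gives
$$|f(s)|\le C\Theta(x,\lambda+s\theta/T)\le C(1+|s|)^{N|R|}\,\Theta(x,\lambda).$$
The second step uses $\alpha(x)\le CT$ and the inequality
$$\min(t,|a+d|^{-1})\le(1+t|d|)\min(t,|a|^{-1}).$$
Lemma A.1 now gives $|f(0)|\le C\Theta(x,\lambda)$. This completes the induction.

**2. Theorem 4.1 for complex $\lambda$.** Write $\lambda=\lambda'+\imath\lambda''$ with real $\lambda',\lambda''$, and put $\sigma=\sigma(\lambda,x)$. Let $f(s)$ be a coordinate of $w(x)u_{\lambda'+s\lambda''}(x)$. By Lemma 2.1, the function $f(s)e^{\imath\sigma s}$ is bounded in the upper half-plane. Hence
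$$\log|f(\imath)|\le\sigma+\int_{\mathbb R}\log|f(s)|\,d\nu(s),\qquad d\nu=\frac{ds}{\pi(1+s^2)}.$$
For real $s$, the bound (4.5) gives
$$\log|f(s)|\le C+\log\Theta(x,\lambda)+N\sum_{\alpha\in R}\log^+\frac{|\langle\lambda,\alpha\rangle|}{|\langle\lambda'+s\lambda'',\alpha\rangle|},$$
where roots with $\langle\lambda,\alpha\rangle=0$ are omitted.

For real $a,b$ with $a^2+b^2=1$ we have $\int\log|a+sb|\,d\nu=\log|a+\imath b|=0$. Therefore
$$\int\log^+\frac1{|a+sb|}\,d\nu=\int\log^+|a+sb|\,d\nu\le\frac12\int\log(1+s^2)\,d\nu=\log2.$$
It follows that $|f(\imath)|\le C\Theta(x,\lambda)e^\sigma$. ∎

**3. Proof of Theorem 4.2.** By (4.1) we have $\Theta(x,\lambda)\le C|c(\lambda)|$. With Theorem 4.1, this gives the upper bound for the supremum, and also the first claim when $m(x)\le1$.

For $m(x)\ge1$, apply Lemma 4.4 with $I=\varnothing$. Together with (4.5), it gives
$$|w(x)u_\lambda(x)-\varphi^\infty(x)|\le C|c(\lambda)|e^{-m(x)}.$$
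The mean of the coordinates of $e^{tA}\varphi^\infty(x)$ is an exponential polynomial in $t$ with imaginary exponents. By Lemma 4.4 and (2.1), it differs from $\sum_vc(v\lambda)e^{\imath\langle v\lambda,x+t\eta\rangle}$ by $o(1)$. So the two coincide, and setting $t=0$ proves the first claim.

Finally, consider a ray in the chamber along which the frequencies $v\lambda$ remain distinct. On it the main term has mean square $\sum_v|c(v\lambda)|^2$. This gives the lower bound for the supremum. ∎

**4. Proof of Corollary 4.3.** The first bound is Theorem 4.2 combined with (2.2).

The second bound follows from Theorem 4.1, (4.1) and the inequality
$$h(\min(t,s^{-1}))\le\min(1,t)^\kappa(1+s)^\kappa\,h(s^{-1}),\qquad s,t>0,$$
where $h=h_\alpha$. To check it, treat $t\le1$ and $t\ge1$ separately.

For $m(x)\le1$, the third bound follows from the second and from $|\Phi^{as}_\lambda|\le Ce^{-\pi\kappa\ell(x)}$. For $m(x)\ge1$ it follows, without the factor $\Delta^\kappa$, from Theorem 4.2 and the relation $w(2\pi x)^{-1}=e^{-\pi g\ell(x)}\big(1+O(e^{-2\pi m(x)})\big)$.

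When all $|\lambda_{ij}|\ge1$, we have $|\Phi_\lambda(0)|=|c(\lambda)|^{-1}\asymp\Delta(\lambda)^\kappa$, while $\Phi^{as}_\lambda(0)$ is bounded. Letting $x\to0$ shows that the exponent $\kappa$ cannot be lowered in either bound.

In the Harish-Chandra series with parameter $\lambda$, the coefficient of $e^{-2\pi(x_i-x_{i+1})}$ is
$$\frac{g(g-\imath\lambda_{i,i+1})}{1-\imath\lambda_{i,i+1}}\ne0.$$
Hence along a generic ray $x+t(n,n-1,\dots,1)$ the relative error is $e^{-2\pi t}$ times a nonzero trigonometric polynomial, up to $O(e^{-4\pi t})$. So the rate $2\pi$ cannot be raised. ∎

## Appendix A. A lemma on entire functions

The following is a special case of the Logvinenko–Sereda theorem [LS]. We include a short proof.

**Lemma A.1.** *Let $f$ be entire, with $|f(s)|\le C_fe^{\tau|\operatorname{Im}s|}$ for some constant $C_f$. Suppose that $|f(s)|\le(1+|s|)^N$ for all real $s$ outside a set of measure at most $L$. Then $|f(0)|\le C(\tau,N,L)$.*

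*Proof.* We may assume that $N$ is an integer. Multiplication by $(\sin s/2s)^N$ reduces the statement to $N=0$, with $\tau$ replaced by $\tau+N$. We show that in this case $\sup_{\mathbb R}|f|\le C(\tau,L)$.

Suppose instead that there are functions $f_j$ as in the statement with $S_j=\sup_{\mathbb R}|f_j|\to\infty$. Choose real $s_j$ with $|f_j(s_j)|\ge S_j/2$, and put $\tilde f_j(s)=f_j(s+s_j)/S_j$.

By the Phragmén–Lindelöf principle, $|\tilde f_j(s)|\le e^{\tau|\operatorname{Im}s|}$. So a subsequence converges locally uniformly to an entire function $\tilde f$ with $|\tilde f(0)|\ge\frac12$.

On the other hand, $|\tilde f_j|\le1/S_j$ on a subset of $[0,L+1]$ of measure at least $1$. The upper limit of these subsets has measure at least $1$, and $\tilde f$ vanishes on it. Hence $\tilde f=0$, a contradiction. ∎

## References

[BCDK] N. Belousov, L. Cherepanov, S. Derkachov, S. Khoroshkin, *Calogero–Sutherland hyperbolic system and Heckman–Opdam $\mathfrak{gl}_n$ hypergeometric function*, Selecta Math. 32 (2026); arXiv:2508.18864. Theorem numbers refer to the version of August 2025.

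[BDKK] N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin, *Baxter operators in Ruijsenaars hyperbolic system II: bispectral wave functions*, Ann. Henri Poincaré 25 (2024), 3259–3296.

[BMMP] F. Brumley, S. Marshall, J. Matz, C. Peterson, *Quantum ergodicity in the Benjamini–Schramm limit for locally symmetric spaces*, arXiv:2604.01075.

[Ch] I. Cherednik, *Integration of quantum many-body problems by affine Knizhnik–Zamolodchikov equations*, Adv. Math. 106 (1994).

[CK] L. Cherepanov, S. Khoroshkin, *On Borodin–Gorin presentation of Heckman–Opdam $\mathfrak{gl}_n$ hypergeometric function*, arXiv:2610.30304.

[CLWW] D.-C. Chang, J. Li, C. Wen, L. Wu, *Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold*, arXiv:2609.14298.

[HR] M. Hallnäs, S. Ruijsenaars, *A recursive construction of joint eigenfunctions for the hyperbolic nonrelativistic Calogero–Moser Hamiltonians*, arXiv:1305.4759.

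[HS] G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[KK] S. Kharchev, S. Khoroshkin, *Wave function for $GL(n,\mathbb R)$ hyperbolic Sutherland model*, arXiv:2108.04895.

[La] L. Langen, *Uniform bounds on the Dunkl kernel*, arXiv:2607.02176.

[LS] V. Logvinenko, Yu. Sereda, *Equivalent norms in spaces of entire functions of exponential type*, Teor. Funktsii Funktsional. Anal. i Prilozhen. 20 (1974).

[LZ] X. Li, Y. Zhang, *Rootwise estimates for Weyl alternants*, arXiv:2609.32214.

[Ma] A. Matsuo, *Integrable connections related to zonal spherical functions*, Invent. Math. 110 (1992).

[O1] E. Opdam, *An analogue of the Gauss summation formula for hypergeometric functions related to root systems*, Math. Z. 212 (1993).

[O2] E. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995), 75–121.

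[RdJ] M. Rösler, M. de Jeu, *Asymptotic analysis for the Dunkl kernel*, J. Approx. Theory 119 (2002).

[S] B. Schapira, *Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel*, Geom. Funct. Anal. 18 (2008).
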